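# Regular Functions, Finite Index, and a Myhill–Nerode Theorem for Tree Transductions

Claude

*Autonomous unpublished manuscript*

## Abstract

A cost function is called regular when it is obtained by evaluating the terms produced by a transduction definable in monadic second-order logic (MSO). These transductions are usually described by a logic or a machine. We characterize them by their input–output behavior alone.

Cut an input tree at an edge. A function from trees to trees has *finite index* if, at every such cut, its output can be assembled from boundedly many pieces, each determined by one side and by boundedly many bits about the other. The pieces may be uncomputable, and the decompositions at different cuts may be unrelated. We prove that the functions of finite index are exactly the MSO-definable tree transductions. This gives a machine-independent definition of regular cost functions for every cost model, on strings and on trees. We also show that the condition must be imposed on terms: imposed on values in the tropical semiring, it admits uncomputable functions.

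## 1 Introduction

### 1.1 Motivation

Alur, D'Antoni, Deshmukh, Raghothaman and Yuan [1] asked when a function from strings to costs should be called regular, and looked for an answer independent of any machine. Their proposal has two stages. An MSO transduction turns the input into a term, and a cost model then evaluates the term. The question is thereby passed on to functions whose values are terms.

For languages, the Myhill–Nerode theorem explains why regularity does not depend on a choice of formalism: a language is regular exactly when boundedly many bits need to cross each cut of the input. To our knowledge, no such theorem has been available for MSO tree transductions. The known results treat restricted transducers [6, 10, 16, 17], or require knowing which input position produces each output position [7].

### 1.2 Proposed Characterization of Regularity

Write an input tree as $uv$, where $u$ is a context and $v$ is a subtree. We require that contexts and subtrees can be sorted into finitely many classes with the following property. For each pair of classes, $f(uv)$ is assembled in a fixed way from pieces depending only on $u$ and pieces depending only on $v$. Such a function has *finite index*.

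For Boolean outputs this is the Myhill–Nerode condition. When inputs and outputs are both strings, it is the two-party model of Bojańczyk, Lopez, Stefański and Yaghoubi [8], who conjectured that it captures the regular string functions.

### 1.3 From Cuts to Machines

A transducer supplies decompositions that are consistent across all cuts. Finite index promises no consistency, and there are three obstacles to recovering it.

- **Paths.** As the cut moves down a path, a piece can drift through the output or slide along a periodic factor.
- **Branching inputs.** Two sibling subtrees may claim the same part of the output. The decomposition for one of them may also depend arbitrarily on the other.
- **Branching outputs.** Computing the output in bracket notation is not enough. A term-valued function can have a regular bracket notation without being regular.

### 1.4 Contributions

Our main result, Theorem 13, is that **a function from ranked trees to ranked trees is MSO-definable if and only if it has finite index**. The conjecture of [8] is the special case in which neither inputs nor outputs branch.

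Section 3 shows that two decompositions of one function can be far apart only where the output is periodic. Section 4 removes drift by a compactness argument. Section 5 handles branching inputs, by shrinking the pieces until those of siblings are disjoint. Section 6 handles branching outputs and applies the theorem to cost functions.

## 2 Regular Functions and Finite Index

### 2.1 Trees and Regular Functions

Alphabets are finite and ranked, and $T_\Sigma$ is the set of trees over $\Sigma$. Strings are trees over unary symbols and an end marker. Functions are total; a fresh output constant can stand for "undefined".

A *pattern* of arity $n$ is a tree with $n$ holes, which are filled from left to right. A *context* is a pattern of arity one. For a context $u$, the *residual* $u^{-1}F$ of a function $F$ is $v\mapsto F(uv)$. A *congruence* is an equivalence on trees with finitely many classes such that $v\sim v'$ implies $uv\sim uv'$.

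A function is *regular* if it is a deterministic MSO transduction [11]. Each output node then has a *name*, consisting of an input node and a copy number, and labels and edges are defined by formulas on names. Streaming tree transducers compute the same class [2].

We use the following known facts.

- **(F1)** Regular functions are closed under composition. MSO-definable sets of trees are those recognized by finite automata. MSO types of a fixed quantifier rank are compositional under substitution of patterns [11].
- **(F2)** Regular functions are computed by deterministic macro tree transducers with regular look-ahead (MTTs). String-valued regular functions are computed by deterministic top-down tree-to-string transducers with regular look-ahead, and these can be simulated by MTTs [13].
- **(F3)** A composition of MTTs whose output size is linear in its input size is regular. This is proved in [14] for one MTT and in [12] in general.

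### 2.2 Splices

Let $F:U\times V\to T_\Delta$, where $U$ and $V$ are any sets. A *splice* of $F$ is a fixed finite tree in which each node of arity $n$ carries a function into patterns of arity $n$. This function has domain $U$ (the node is *outer*) or $V$ (the node is *inner*). Substituting the values at $u$ and $v$ must give $F(u,v)$.

For string outputs, a splice has the form
$$F(u,v)=x_0(u)\,y_1(v)\,x_1(u)\cdots y_k(v)\,x_k(u).$$

A function $f:T_\Sigma\to T_\Delta$ has *finite index* if there are finite partitions of the contexts and of the trees such that $(u,v)\mapsto f(uv)$ has a splice on every block $U\times V$.

### 2.3 Examples

The mirror image has finite index, since the mirror of $v$ is plugged into the mirror of $u$. So does $t\mapsto\sigma(t,t)$, using one outer pattern of arity two and two inner trees.

The *bracket word* of $\sigma(t_1,\dots,t_r)$ consists of an opening bracket $\sigma$, the bracket words of the $t_i$, and a closing bracket $\bar\sigma$. Map a string $w_1\cdots w_n$ to a spine of $n$ ternary nodes, where the $i$-th node has left leaf $w_i$ and right leaf $w_{n+1-i}$. The bracket word is a regular function of $w$, because it spells $w$ twice. The tree is not: the inputs for which the two leaves agree at every node are the palindromes.

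### 2.4 Closure Properties

**Lemma 1 (Post-composition).** *If $f$ has finite index and $g$ is regular, then $g\circ f$ has finite index. In particular, regular functions have finite index.*

**Proof.** Fix a block and its splice. Refine the partitions so that the MSO type of each pattern, for a sufficiently large rank, is constant. Each node of $g(f(uv))$ is a copy of a node in one of the patterns, and is outer or inner accordingly. Its *sort* records which pattern this is, the copy number, and the type of the pattern with that node distinguished.

By compositionality, the outer nodes, with their sorts, labels and mutual edges, depend only on $u$. The same holds for the inner nodes and $v$. Whether an $i$-th-child edge joins an outer and an inner node depends only on their sorts.

The $i$-th-child relation is a partial injection, so each endpoint of such a crossing edge is the only node of its sort. Hence there are boundedly many crossing edges. Cutting them leaves boundedly many patterns, each depending on one side. Refine once more to fix the sorts at the roots and holes of these patterns. This gives a splice.

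For the second claim, take $f$ to be the identity. □

When $f$ is the identity, we call the resulting splice the *origin splice* of $g$. Its inner nodes are those named by nodes of $v$.

String functions of finite index are clearly closed under concatenation, regular case distinction, and application to a given child of the root. If a function of finite index has finite range, its blocks can be refined until it is constant on each. Its fibres are then recognizable, by the classical Myhill–Nerode theorem.

**Lemma 2 (Regular Selection).** *Let $F_i,G_i$, for $1\le i\le m$, be string functions of finite index. Suppose every tree $t$ satisfies $F_i(t)=G_i(t)$ for some $i$. Then a finite bottom-up automaton can select such an $i$.*

**Proof.** Encode strings injectively as integers, using nonzero digits in a base $N$, so that $\mathrm{val}(xy)=\mathrm{val}(x)+N^{|x|}\mathrm{val}(y)$. Let $\mu(v)$ be the vector of all numbers $\mathrm{val}(F_i(uv))$ and $\mathrm{val}(G_i(uv))$, as $i$ and $u$ vary. By finite index, these vectors span a finite-dimensional complex space.

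If all arguments but $v_j$ are fixed, each coordinate of $\mu(\sigma(v_1,\dots,v_r))$ is a coordinate of $\mu(v_j)$. So each symbol $\sigma$ acts on this space by a multilinear map.

Let $X$ be the Zariski closure of $\mu(T_\Sigma)$. It has finitely many irreducible components. A product of components is irreducible, so $\sigma$ maps it into some component. Choosing one in each case defines an automaton that assigns to $t$ a component containing $\mu(t)$.

Each equation $F_i=G_i$ is a linear condition on $\mu$, and these conditions cover $X$. Hence every component satisfies one of them. □

**Lemma 3 (Recursion).** *Let $\mathcal Z$ be a finite set of string functions of finite index and linear growth. Call an* expression *a concatenation of regular functions of $t$ and of members of $\mathcal Z$ applied to children of the root of $t$. Suppose each $Z\in\mathcal Z$ has a finite list of expressions such that $Z(t)$ always equals one of them. Then the members of $\mathcal Z$ are regular.*

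**Proof.** Expressions have finite index, so by Lemma 2 a correct one can be selected by regular look-ahead. By (F2), this yields a top-down tree-to-string transducer with look-ahead. Apply (F3). □

## 3 Comparing Two Splices

We use ultrafilters to make finitely many quantities constant at once. Members of an ultrafilter are called *large*. A function with finitely many values is constant on a large set.

For integer functions $a,a'$, write $a\approx a'$ if $a'-a$ is constant on a large set. Write $a\prec a'$ if, for every constant, $a'-a$ exceeds it on a large set. The $\approx$-classes are linearly ordered by $\prec$.

The space of ultrafilters on a set is compact. So if every pair of ultrafilters on $U$ and $V$ has a large rectangle with some property, then finitely many such rectangles cover $U\times V$.

Positions of a string $W$ start at $0$. A position $p\ge\Pi$ is a *$\Pi$-break* if $W[p]\ne W[p-\Pi]$. Given a splice, the *coordinates* of a position are the numbers of outer and of inner letters before it.

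**Lemma 4 (Rigidity).** *Suppose a string-valued $F$ has two splices on $U\times V$. There is a number $\Pi_0$ with the following property. For each multiple $\Pi$ of $\Pi_0$ there is an $L$ such that, at every $\Pi$-break of every $F(u,v)$, the coordinates in the two splices differ by at most $L$.*

**Proof.** A $k\Pi$-break lies within $k\Pi$ of a $\Pi$-break, and the difference of coordinates changes by at most one per position. So it suffices to fix a pair of ultrafilters and find one suitable $\Pi$ on a large rectangle.

Take all partial sums of the lengths of the outer words, in both splices. Let $a_0\prec\dots\prec a_M$ represent their classes. Define $b_0\prec\dots\prec b_N$ in the same way from the inner words. The two outer totals differ by a constant, and so do the two inner totals. Each splice therefore traces a monotone grid path from $(0,0)$ to $(M,N)$, moving horizontally on outer words and vertically on inner words.

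The vertex $(i,j)$ stands for the position $a_i(u)+b_j(v)$. For a sufficiently large constant $R$, its *window* consists of the positions within $R$ of it. The *interior* of a unit step is the factor between the windows of its endpoints. On a large rectangle:

- the interior of a horizontal step of either path depends only on $u$, and that of a vertical step only on $v$;
- the factor of any prescribed radius around a vertex of either path is constant.

Suppose the paths go from column $i$ to column $i+1$ at different heights $j$ and $j'$. The two interiors $X(u)$ and $X'(u)$ satisfy
$$X[q]=X'[q+b_j(v)-b_{j'}(v)]$$
whenever both sides are defined. Take two fixed values of $v$ giving different shifts. They show that both words have a fixed period, apart from bounded portions at their ends. Rows are symmetric. So we can choose $\Pi$, and enlarge $R$, so that steps lying on only one path have no breaks in their interiors.

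Now let $(i,j)$ lie on only one path. The other path passes below it or to its left. By symmetry, assume it passes below. It then leaves column $i$ by an unshared horizontal step at some height $j'<j$.

Choose $v$ with $b_j(v)-b_{j'}(v)>2R$. Then choose $u$ with
$$a_{i+1}(u)-a_i(u)>b_j(v)-b_{j'}(v)+2R.$$
For this pair, the window of $(i,j)$ lies in the interior of the unshared step, and so has no break. The factor of radius $R+\Pi$ around $(i,j)$ is constant, so the window has no break anywhere on the rectangle.

Every break therefore lies in a shared step or in the window of a shared vertex. At such positions the coordinates differ by a bounded amount. □

## 4 Closed Sets of Functions

A finite set $\mathcal Y$ of string functions on trees is *closed* if there are a congruence and a number $k$ with the following property. For every $Y\in\mathcal Y$, context $u$ and class $V$, the restriction of $u^{-1}Y$ to $V$ is a concatenation of at most $k$ constant words and members of $\mathcal Y$. Members of a closed set have finite index.

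**Theorem 5 (Closed Sets).** *Every string-valued function $f$ of finite index is $r\circ g$, where $r$ is a regular string function and $g$ belongs to a closed set.*

The proof occupies the rest of this section.

### 4.1 Templates

A *template* on $V$ is a tuple $(y_1,\dots,y_k)$ of string functions on $V$. Its *instances* are the functions $x_0y_1(v)x_1\cdots y_k(v)x_k$ with constant words $x_i$.

**Lemma 6.** *There is a congruence, and a finite set of templates on each class $V$, such that every residual of $f$ restricted to $V$ is an instance of one of them.*

**Proof.** Put $v\sim v'$ if the insertion–deletion distance between $f(uv)$ and $f(uv')$ is bounded independently of $u$. This equivalence is compatible with contexts. Two trees in the same block of the given partition are equivalent, so there are finitely many classes.

Let a class $V$ be the union of blocks $V_1,\dots,V_s$. Let $X_j(u)$ be the concatenation of the outer words in the splice for $u$ and $V_j$. Comparing with fixed representatives of the blocks shows that the $X_j(u)$ are at bounded distance from each other. So they have a common subsequence $x$ that omits boundedly many letters of each.

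For $v\in V_j$, the word $f(uv)$ arises from $x$ by boundedly many insertions, at places depending only on $u$ and $j$. Each inserted item is a fixed letter or an inner word of a splice. Extend each item by the empty word outside $V_j$, and merge the $s$ lists of insertions in order of place. The result is a list of bounded length over a finite set of functions. □

### 4.2 Erasing Periodic Factors

Fix a base point in each class. We *normalize* an integer function on a class by subtracting its value at the base point.

For a template, put $\lambda_i(v)=|y_1(v)\cdots y_i(v)|$. Its *offsets* are the normalizations of $\lambda_0,\dots,\lambda_k$. Let $B_V$ be the finite set of all offsets on $V$. Residuals of offsets are understood to be normalized.

Given $\Pi\ge1$, two normalized functions are *separated* if their difference takes a nonzero value dividing $\Pi$. Choose $\Pi$ so that:

- **(P1)** Distinct members of $B_V$ are separated.
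- **(P2)** Let $b\in B_{V'}$. If there are $u,V$ with $uV\subseteq V'$ and $u^{-1}b\notin B_V$, then for one such pair, $u^{-1}b$ is separated from every member of $B_V$.
- **(P3)** Let $b,b'\in B_V$. If the range of $b-b'$ contains an infinite increasing arithmetic progression, then it contains one of step $\Pi$.

These conditions can be met by imposing finitely many divisibility constraints.

A *tape* is a partial labelling of $\mathbb Z$, and its labelled cells are *marks*. Pad a word $W$ on both sides with a fresh letter. The tape $\delta(W)$ has a mark at each $p$ with $W[p]\ne W[p-\Pi]$, labelled by the factor $W[p-\Pi]\cdots W[p]$.

This tape is *clean*: no two marks with equal labels are at a distance $d$ dividing $\Pi$. Indeed, equal labels at $p$ and $p+d$ give $W[j]=W[j+d]$ for $p-\Pi\le j\le p$, and hence $W[p-\Pi]=W[p]$.

For a tape with finitely many marks, let $\mathrm{word}(\cdot)$ be the string from its first to its last mark, with $\square$ for blank cells. Put $g=\mathrm{word}\circ\delta\circ f$. A sequential transducer $r$ that remembers the last $\Pi$ letters recovers $f$ from $g$.

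The residuals of $\delta\circ f$ are also instances of finitely many templates with offsets in $B_V$. To see this, append $\Pi$ padding letters to $x_k$. Absorb each internal $x_i$ shorter than $\Pi$ into its neighbors. As the new $y_i$, take the part of the tape lying over $y_i(v)$ and the next $\Pi$ letters. It is determined by $y_i(v)$ and the $\Pi$ letters on either side, and the remaining parts do not depend on $v$. From now on we use these templates.

### 4.3 Limits and Particles

A *family* on $V$ is a function from $V$ to tapes. We write $G+c$ for its translate by $c$. Let $\mathcal C_V$ be the closure of the set of translates of residuals of $\delta\circ f$, under convergence in each cell at each $v\in V$. This set is compact, and all tapes occurring in it are clean. If $uV\subseteq V'$, then $u^{-1}\mathcal C_{V'}\subseteq\mathcal C_V$.

A *description* of $G$ consists of a template, a tape $x$, and points $p_1\le\dots\le p_k$ in $\mathbb Z\cup\{\pm\infty\}$. Put $p_0=-\infty$ and $p_{k+1}=+\infty$. The tape $G(v)$ must be obtained as follows:

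- the *segment* $[p_i,p_{i+1})$ of $x$ is translated by $\lambda_i(v)$;
- for finite $p_i$, the word $y_i(v)$ is written starting at $p_i+\lambda_{i-1}(v)$.

Descriptions form a compact space, and the family depends continuously on its description. So every member of $\mathcal C_V$ has one.

A *particle* with offset $b$ is a family consisting of one mark, with a fixed label, at position $q+b(v)$. It *starts* at $q$, its position at the base point. It is a particle *of* $G$ if this mark belongs to $G(v)$ for every $v$. Each mark of $x$ gives a particle of $G$, with the offset of its segment.

A mark of $x$ is *deep* if it is more than $\Pi$ away from every $p_i$. At the base point, all but boundedly many marks of $G$ are deep marks of $x$.

An offset $b\in B_V$ is *persistent* if members of $\mathcal C_V$ can have arbitrarily many particles with offset $b$. A particle is persistent if its offset is.

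**Lemma 7.** *Fix $G\in\mathcal C_V$ and a description of it.*

*(a) If a particle of $G$ starts at a deep mark, its offset is not separated from the offset of that mark's segment. If its offset lies in $B_V$, it is therefore that mark's own particle.*

*(b) Residuals of persistent offsets are persistent offsets.*

*(c) As $v$ varies, a persistent particle of $G$ meets only finitely many marks of $x$.*

**Proof.** (a) Otherwise, at some $v$, the particle sits in the same segment of $x$ at a nonzero distance dividing $\Pi$ from its starting mark. The two marks have equal labels, contradicting cleanness. The second claim follows from (P1).

(b) Let $b$ be persistent. Then for every context $u$, residual families have arbitrarily many particles with offset $u^{-1}b$. Some of these start at deep marks. By (a), $u^{-1}b$ cannot be separated from all offsets. By (P2), every residual of $b$ is an offset, and the same particles show that it is persistent.

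(c) First let $b,b'$ be persistent, with $b-b'$ unbounded above. Take a smallest tree in $V$ on which $b-b'$ exceeds a large threshold. By (b), some path in it has two nodes with the same class and the same residuals of $b$ and $b'$. Write the tree as $uzw$ accordingly. Then
$$(b-b')(uz^nw)=(b-b')(uw)+nc,$$
and $c>0$ by minimality. By (P3), the range of $b-b'$ contains an infinite increasing progression of step $\Pi$.

Now suppose a persistent particle meets infinitely many marks of one segment. The offset of that segment is persistent too. The difference of the two offsets is unbounded in a direction in which the segment is infinite. By the previous paragraph, the particle meets two marks of the segment at distance $\Pi$. This contradicts cleanness. □

### 4.4 Cores

A *core* on $V$ is a family with finitely many marks at each $v$, obtained from some $G\in\mathcal C_V$ by deleting a set of persistent particles of $G$. The restriction of $\delta\circ f$ to $V$ is a core. By Lemma 7(b), residuals of cores are cores.

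A family is the *ordered sum* $H_1\lhd\dots\lhd H_m$ if, at each $v$, it is the union of the $H_i(v)$, and the marks of earlier summands precede those of later ones.

**Lemma 8.** *For each class $V$ there are a finite set $\mathcal K_V$ of cores and a number $k$ such that every core is an ordered sum of at most $k$ summands. Each summand is a translate of a member of $\mathcal K_V$, or a finite union of particles with a common persistent offset.*

**Proof.** In a description, call a position *special* if it is a finite $p_i$, or carries a mark of $x$ in a segment whose offset is not persistent. The number of special positions is bounded by some $N$. Put $k=2N+1$.

Suppose no finite set works. The sets of cores on which the various finite sets fail have the finite intersection property, so they all belong to one ultrafilter. We obtain a contradiction by finding a finite set that works on a large set.

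For each core $Y$, choose the family $G$, the deleted particles, and a description of $G$. On a large set, the template and the number of special positions are constant. The special positions are then integer functions of $Y$. Let $c_1\prec\dots\prec c_m$ represent their classes.

Let $G_e\in\mathcal C_V$ be the limit of $G-c_e$ along the ultrafilter. It is described by the limit $x_e$ of $x-c_e$ and the limits of the $p_i-c_e$. Let $H_e$ be the part of $G_e$ formed by the inserted words and the cells of $x_e$ in $[-K,K)$. Choose $K$ so large that:

1. the special positions in the class of $c_e$ are at distance less than $K-\Pi$ from $c_e$;
2. every persistent particle of $G_e$ that starts in $H_e$ is contained in $H_e$.

Condition 2 is automatic for particles starting at deep marks, by Lemma 7(a). There are finitely many other persistent particles of $G_e$, and by Lemma 7(c) a large $K$ covers all marks they meet.

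The marks of $x_e$ outside $[-K,K)$ give persistent particles, so $H_e$ is a core. On a large set,
$$G=R_0\lhd(H_1+c_1)\lhd R_1\lhd\dots\lhd(H_m+c_m)\lhd R_m,$$
where each $R_e$ is empty or consists of deep marks of one segment with persistent offset. This equality holds for all $v$ at once, because $H_e$ is determined by a finite part of the description.

Consider a deleted particle. If it starts in $R_e$, it is one of the particles forming $R_e$, by Lemma 7(a). Otherwise it starts in some $H_e+c_e$.

Only finitely many particles with offsets in $B_V$ can start in $H_e$. So the set of those whose translates by $c_e$ are deleted is constant on a large set. Its members are particles of the limit $G_e$, and by condition 2 they are contained in $H_e$. Deleting them leaves a fixed core $H_e'$. The set $\{H_1',\dots,H_m'\}$ works on a large set. □

**Proof of Theorem 5.** Add the restriction of $\delta\circ f$ to each $\mathcal K_V$. Refine the congruence by recording which members of $\mathcal K_V$ are empty at $v$. The result is again a congruence, by Lemma 8 applied to their residuals.

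On a refined class, consider the persistent offsets and the positions of the first and last marks of each nonempty member of $\mathcal K_V$. By Lemmas 7(b) and 8, each residual of one of these functions is another one plus a constant.

Let $\mathcal Y$ consist of $g$ and the following functions, each extended by the empty word outside its class:

- $\mathrm{word}\circ H$, for $H\in\mathcal K_V$;
- $\square^{\,h-\min h}$, for each difference $h$ of two of the integer functions above that is bounded below.

In an ordered sum from Lemma 8, the gap between consecutive nonempty summands has length $h(v)+c$ for such a difference $h$. This length is nonnegative throughout the class. So the gap is $\square^{\,h-\min h}$ followed by a constant word. The same reasoning applies to residuals of the functions $\square^{\,h-\min h}$. A finite union of particles with a common offset spells a constant word. Hence $\mathcal Y$ is closed. □

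## 5 String-Valued Functions

In Lemmas 9 and 10, input symbols have rank at most two. We give the argument for a binary symbol. A unary symbol is treated as binary with a fixed dummy argument, and leaves give constants.

### 5.1 Unary Outputs

We identify words over one letter with natural numbers.

**Lemma 9.** *Every function $h:T_\Sigma\to\mathbb N$ of finite index is regular. Consequently, every string function of finite index has linear growth.*

**Proof.** By Lemma 6, on each class of a congruence there are finitely many residuals of $h$ up to additive constants. Shift each to have minimum zero, and let $\mathcal H$ be the resulting finite set. Every residual of a member of $\mathcal H$ is a member of $\mathcal H$ plus a nonnegative constant. Extended by zero outside their classes, these functions have finite index.

Let $h_0\in\mathcal H$. Fix the classes of $v_1$ and $v_2$, and put $t=\sigma(v_1,v_2)$. Taking a residual in each argument gives
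$$h_0(t)=h_1(v_1)+c_1(v_2)=c_2(v_1)+h_2(v_2),$$
where $h_1,h_2\in\mathcal H$ and $c_1,c_2\ge0$. Here $h_1$ is chosen by $v_2$ and $h_2$ by $v_1$. On each of the finitely many rectangles where these choices are fixed,
$$h_0(t)=h_1(v_1)+h_2(v_2)+c$$
for a constant $c$. This proves linear growth.

Let $K$ bound all the $|c|$, and write $\bar n=\max(n-K,0)$. The quantity $\bar h_0(t)-\bar h_1(v_1)-\bar h_2(v_2)$ is bounded. It is also nonnegative. If both subtracted terms are positive, it is at least $K+c$. Otherwise, use $h_0(t)\ge h_1(v_1)$ and $h_0(t)\ge h_2(v_2)$.

Lemma 3 shows that the $\bar h_0$ are regular. The functions $\min(h_0,K)$ have finite index and finite range, so they are regular too. Hence so is $h$.

For the last claim, apply this to the length of the output. □

### 5.2 Branching Inputs

**Lemma 10.** *Every member of a closed set $\mathcal Y$ is regular.*

**Proof.** Let $Y\in\mathcal Y$ and $W=Y(\sigma(v_1,v_2))$. Closedness gives two factorizations of $W$:

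1. into *left pieces* $Y'(v_1)$, with $Y'\in\mathcal Y$, and words depending on $v_2$;
2. into *right pieces* $Y'(v_2)$, with $Y'\in\mathcal Y$, and words depending on $v_1$.

Partition the trees by class and by the shapes of these factorizations. On each block we then have two splices. Take $\Pi$ and $L$ from Lemma 4, common to all blocks, all $Y$ and all $\sigma$. This $\Pi$ is unrelated to that of Section 4.

Let $\alpha_j(p)$ and $\beta_j(p)$ count the letters before $p$ that factorization $j$ attributes to $v_1$ and to $v_2$.

On the overlap of a left and a right piece, $\alpha_1-\alpha_2$ increases by one at each position. On an interval covered by no piece, it decreases by one. Each such interval therefore contains at most $2L+1$ breaks.

Put $K=2L+2$. The *trunk* of a word runs from its $K$-th break to its $K$-th break from the end, inclusive. It is empty if the word has fewer than $2K$ breaks. We use three properties.

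- **The trunk of each piece lies inside the trunk of $W$.** Every break of the piece is a break of $W$.
- **The trunks of the pieces are disjoint.** Suppose a left and a right trunk share a position. Both pieces have at least $K$ breaks from that position onward. For the piece that ends first, these breaks all lie in the overlap, which is impossible.
- **Boundedly many breaks of $W$ lie outside these trunks.** Each piece accounts for at most $2K+\Pi$, and each uncovered interval for at most $2L+1$.

Call a break of $W$ *key* if it is outside the trunks of the pieces or is an endpoint of one. The trunk of $W$ is then a bounded concatenation of trunks of pieces, single letters, and break-free factors between consecutive key positions. We next express the lengths of these factors.

The *landmarks* of a word are its two ends, its first $K$ breaks, and its last $K$ breaks. For $Y'\in\mathcal Y$, consider the $i$-th distance between consecutive landmarks of $Y'(v)$, taken to be zero if it does not exist. These finitely many *distance functions* have finite index by Lemma 1, so they are regular by Lemma 9.

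At a key position $p$, the number $\alpha_1(p)$ is within $\Pi$ of a landmark of some left piece, measured in the concatenation of the left pieces. The same holds for $\beta_2(p)$ and the right pieces. Moreover,
$$|p-\alpha_1(p)-\beta_2(p)|\le L.$$
Both $\alpha_1$ and $\beta_2$ are nondecreasing. So the distance between two key positions is a sum of boundedly many distance functions of $v_1$ and $v_2$, plus a bounded integer.

A break-free factor is determined by its length and its first $\Pi$ letters. Fix those letters, the sum of distance functions, and the added integer, replacing a negative total by zero. The resulting periodic word is a regular function of $\sigma(v_1,v_2)$. There are finitely many such choices.

Thus the functions $\mathrm{trunk}\circ Y$ satisfy the hypothesis of Lemma 3, and they are regular.

Finally, $Y(t)$ consists of its trunk and boundedly many letters and break-free factors. The lengths of these factors are given by its own distance functions, up to bounded corrections. So $Y(t)$ always equals one of finitely many regular functions, and Lemma 2 selects a correct one. □

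**Theorem 11 (String-Valued Functions).** *Over any ranked alphabet, every string-valued function of finite index is regular.*

**Proof.** By Theorem 5, it suffices to treat a member $g$ of a closed set $\mathcal Y$. We use induction on $\sum_\sigma\max(\mathrm{rank}(\sigma)-2,0)$. The base case is Lemma 10.

If $\sigma$ has rank $r\ge3$, encode $\sigma(v_1,\dots,v_r)$ as $\sigma_1(v_1,\sigma_2(v_2,\dots,v_r))$. Let $g'$ be the induced function, with empty output on trees that are not encodings. We show that $g'$ has finite index.

The only new cuts lie just above $\sigma_2$. They separate a pair $(u,v_1)$ from $(v_2,\dots,v_r)$. Fix the classes of all $v_i$. By closedness, the output is a bounded concatenation of words depending on $u$ and words $Y(\sigma(v_1,\dots,v_r))$ with $Y\in\mathcal Y$. By closedness again, each of the latter is a bounded concatenation of words depending on $v_1$ and words depending on $(v_2,\dots,v_r)$. Partitioning by the shapes of these concatenations gives splices.

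By induction $g'$ is regular. The encoding is regular, so $g$ is too. □

## 6 Term-Valued Functions

### 6.1 Locating Breaks in the Output

Let $f:T_\Sigma\to T_\Delta$ have finite index, and let $W(t)$ be the bracket word of $f(t)$. A pattern of arity $n$ contributes $n+1$ factors to a bracket word. So each splice of $f$ gives a splice of $W$, which we call the *term splice*.

By Theorem 11, $W$ is regular. Fix an MSO transduction for it. Its letters now have names, and it also has an origin splice. Refine the partitions to support both splices, and take $\Pi$ and $L$ from Lemma 4 for all blocks.

In this section the first $\Pi$ positions also count as breaks, which only requires $L\ge\Pi$. Being the name of a break is MSO-definable. The *node* of a break is the node of $f(t)$ to which its bracket belongs.

**Lemma 12.** *Fix $k$. The function sending $t$, marked with the names of $k$ breaks, to $f(t)$, marked with their nodes, has finite index. Consequently, every MSO property of these nodes in $f(t)$ is an MSO property of their names in $t$.*

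**Proof.** The correctly marked inputs form a recognizable set, and we give a fixed output elsewhere.

Consider a cut $uv$ and a marked break with coordinates $(\alpha,\beta)$ in the origin splice. Suppose its name lies in $u$. Within a block, the marked context determines $\alpha$ and the outer word containing the break. Refine the partition to fix which word this is. Then $\beta$, the total length of the preceding inner words, is determined by $v$. The case of a name in $v$ is symmetric.

In the term splice, the coordinates are $(\alpha+e,\beta-e)$ with $|e|\le L$. The break lies in a given outer word, with a given $e$, exactly when:

- $\alpha+e$ is in the range of outer coordinates occupied by that word;
- $\beta-e$ is the total length of the preceding inner words.

The first condition concerns only the marked context, and the second only the marked subtree. Inner words are symmetric. Refine the partitions by all these finitely many conditions.

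On each new block, the word and the value $e$ are fixed. The side supplying that word can locate the bracket and mark its node in the corresponding pattern. Doing so for each marked break gives a splice.

For the consequence, compose with the truth value of the property and apply Lemma 1. The result has finite index and finite range, so its fibres are MSO-definable. □

### 6.2 Expressiveness

**Theorem 13 (Myhill–Nerode Theorem for Tree Transductions).** *A function $f:T_\Sigma\to T_\Delta$ is regular if and only if it has finite index.*

**Proof.** One direction is Lemma 1. For the other, we keep the notation above.

*Subtrees without breaks are small.* Suppose the bracket word of a subtree has length greater than $\Pi$ and contains no break. Then it has period $\Pi$. All its factors of length $\Pi$ therefore have the same excess of opening over closing brackets. But this excess is positive for its prefix and negative for its suffix. So a subtree without breaks has at most $\Pi/2$ nodes.

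*The skeleton is definable.* The *skeleton* of $f(t)$ consists of the nodes of breaks and their least common ancestors. It contains the root.

Every skeleton node $z$ is the node of a break, or the least common ancestor of the nodes of two consecutive breaks. Otherwise, all breaks below $z$ would lie below a single child. So a skeleton node can be named by a break and one extra bit.

By Lemma 12, the labels of these nodes are MSO-definable on their names. So are equality and the relation of lying below the $i$-th child. Keep for each node its first name in the order of $W(t)$.

*The parts between skeleton nodes are regular.* Fix a skeleton node $z$ and one of its children. The subtree at that child either has no break, and so has bounded size, or has a unique topmost skeleton node $z'$.

In the second case, all subtrees hanging from the path strictly between $z$ and $z'$ have no breaks. The context between $z$ and $z'$ is therefore a string over a fixed finite alphabet. Each letter records one path node, its bounded side subtrees, and the direction of the path.

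Let $s(t,z)$ list these small trees and strings for all children of $z$. It is a regular function of $f(t)$ marked with the boundedly many breaks naming $z$ and the nodes $z'$. By Lemmas 12 and 1, it has finite index as a function of the correspondingly marked input. By Theorem 11, it is regular. The names of the nodes $z'$ are definable from that of $z$. So $s(t,z)$ is a regular function of $t$ with only the name of $z$ marked.

*Assembly.* First attach to each node $n$ of $t$ a copy of $t$ re-rooted at $n$, recording the original edge directions. An MTT does this by passing the re-rooted context down as a parameter, as in [15]. The tree $t$ with $n$ marked is MSO-definable in the attached copy.

An MSO transduction can now define the skeleton in the original tree, compute each $s(t,z)$ in the copy attached at the name of $z$, and join the results. Its output is $f(t)$.

By (F2), $f$ is a composition of MTTs. Its output size is $|W(t)|/2=O(|t|)$, since $W$ is regular. By (F3), $f$ is regular. □

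### 6.3 Regular Cost Functions

A cost model consists of a regular set of terms and an interpretation of its symbols in a domain $\mathbb D$. In [1], a cost function is regular if it is the evaluation of a regular function into that set of terms. The same definition makes sense for tree inputs.

**Corollary 14 (Machine-Independent Regularity).** *For every cost model, a cost function on strings or trees is regular if and only if it is the evaluation of a function of finite index into the terms of the model, using finitely many symbols.*

One might hope to dispense with terms, and let the two sides contribute cost values to a fixed expression. This fails for $\min$ and addition.

**Example 15.** Fix any set $S\subseteq\mathbb Z$. For a string $w$ over $\{a,b,\#\}$, put $x=|w|_a$ and $y=|w|_b$. Say that $w$ is *selected* if it has exactly one $\#$, and $w=w_1\#w_2$ satisfies $|w_1|_a-|w_1|_b\in S$. Define
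$$F(w)=\begin{cases}\min(2x+1,\;2y+1,\;x+y)&\text{if $w$ is selected,}\\ \min(2x+1,\;2y+1)&\text{otherwise.}\end{cases}$$

At any cut, each argument of $\min$ is the sum of a prefix value and a suffix value. The third argument matters only when $x=y$, and in that case
$$|w_1|_a-|w_1|_b=|w_2|_b-|w_2|_a.$$
So the side containing $\#$ can decide whether to include the third argument, by testing the difference that it sees.

Thus $F$ satisfies the finite-index condition on values. Since $S$ can be recovered from $F$, the function is uncomputable whenever $S$ is.

## 7 Related Work

**Communication and regularity.** The closest work is [8]. It introduces protocols that exchange boundedly many bits and opaque output values across a cut of a string. It shows that these capture weighted automata over fields. For string outputs it conjectures that they capture the regular functions, and proves this for a one-letter output alphabet. Fixing the exchanged bits turns such a protocol into a splice, so Theorem 11 implies the conjecture. Our definition extends theirs to trees, and Lemma 9 extends their one-letter result.

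**Myhill–Nerode theorems for transducers.** Characterizations are known for subsequential functions [10], rational functions [17] and top-down tree transducers [16]. Bianchini and Puppis [6] give criteria for minimizing streaming transducers, with applications to string-to-term models. The congruence in Lemma 6 adapts that of Reutenauer and Schützenberger [17], with edit distance in place of prefix distance.

**Origin information.** Bojańczyk [7] characterizes regular string functions when the source of each output position is part of the semantics. Bojańczyk and Nguyễn [9] characterize them through functors on semigroups. Here no origins are given, and constructing consistent ones is the main task. The principle that conflicting orders of production force periodic output also underlies the analysis of two-way transducers in [3].

**Weighted automata.** Lemma 2 combines two known ideas. The multilinear representation obtained from finite rank is due to Bozapalidis and Louscou-Bozapalidou [5]. The use of irreducible components as automaton states follows Bell and Smertnig [4].

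**Linear size increase.** The results in (F3) characterize regular functions among those already computed by compositions of MTTs. Theorem 13 starts from an arbitrary function, and uses those results only after a transducer has been constructed.

## 8 Conclusions

Bounded information flow across each edge of the input characterizes the MSO-definable tree transductions. The terms underlying regular cost functions can therefore be specified without choosing a logic or a machine.

Our proof uses compactness. It gives no bound on the size of the resulting transducer, and it does not produce a canonical minimal one. It also relies on the linear order of brackets in the output. Whether an analogous theorem holds for transductions into unordered graphs remains open.
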